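\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\FSk{FSkew}
\newcommand\bK{\mathbb K}
\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
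\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\Kan{\mathfrak K}
\newcommand\sg{\sigma}
\newcommand\ph{\varphi}
\newcommand\lm{\lambda}
\newcommand\brv{\breve{\hphantom{a}}}

\begin{document}
\title[Prime Kantor pairs and finite gradings]{Prime Kantor pairs and Lie algebras with finite gradings in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelmanov determined the simple Lie algebras with a nontrivial finite $\bZ$-grading when the characteristic is zero or is large compared with the length of the grading. We extend his theorem to strongly prime Lie algebras and to all characteristics, including $2$ and $3$. The bound on the characteristic is replaced by a consequence of it, namely that homogeneous elements of nonzero degree have exponentials. As applications we describe, in arbitrary dimension, the strongly prime Kantor pairs of characteristic $\ne 2,3,5$ and, in every characteristic, the simple Kantor pairs that underlie operator Kantor pairs.
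\end{abstract}
\maketitle

If $L=L_{-2}\oplus\dots\oplus L_2$ is a $5$-graded Lie algebra over a field, the pair $(L_{-1},L_1)$ with products $[[x,y],z]$ is called the \emph{Kantor pair enveloped by $L$}. Jordan pairs arise in this way from $3$-graded algebras, and Jordan theory suggests what a structure theory should achieve. Zelmanov \cite{Z1} and McCrimmon and Zelmanov \cite{MZ} described the prime nondegenerate Jordan algebras of any dimension and any characteristic, and found that the exceptional ones are finite dimensional. (For quadratic Jordan pairs see \cite{D,DM}.) The purpose of this article is to prove a theorem of this kind for Kantor pairs, and more generally for Lie algebras $L=L_{-n}\oplus\dots\oplus L_n$.

Here is some background. The finite dimensional simple objects are known in characteristic $\ne2,3$ through the work of Kantor \cite{K}, Allison \cite{A}, Smirnov \cite{Sm} and Stavrova \cite{St}. In arbitrary dimension the basic result is Zelmanov's classification \cite{Z2} of the \emph{simple} algebras $L\neq L_0$ of characteristic $0$ or $p\ge 4n+1$. Allison, Faulkner and Smirnov \cite{AFS} used reflection to construct a new family $\FSk(g)\brv$ of simple Kantor pairs, and they announced a classification, due to Allison and Smirnov, of the central simple Kantor pairs of characteristic $\ne2,3,5$. Nondegenerate Kantor pairs were studied in \cite{GGN}, but the structure theorems for \emph{prime} algebras that we know of concern $3$-gradings (see \cite{MP}). It was also left open in \cite{AFS} how Kantor pairs should be defined in characteristics $2$ and $3$. Barbier, De Medts and Smet \cite{BDS} have since introduced \emph{operator Kantor pairs} for this purpose. The additional operators make the homogeneous elements of nonzero degree in the enveloping Lie algebra exponentiate to automorphisms.

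We call a grading with this last property \emph{integrable}. Integrability is automatic in characteristic $0$ or $p>3n$. For an associative algebra $R$ with involution, put $K=\{r-r^*: r\in R\}$. Our main results (Theorems \ref{thm:prime} and \ref{thm:simple}) hold over every field and say the following. \emph{A simple Lie algebra with a nontrivial finite integrable grading is either $[K,K]$ modulo its centre, for a $*$-simple graded algebra $R$, or a form of a finite dimensional split simple Lie algebra. If the algebra is only strongly prime, and is generated by its components of nonzero degree, then its central closure lies between $N$ and $\Der(N)$, where $N$ is either such a form or comes in the same way from a $*$-prime algebra $R$.} In Theorem \ref{thm:Kantor} we deduce a description of all strongly prime Kantor pairs of characteristic $\ne2,3,5$, and of the simple integrable Kantor pairs of any characteristic.

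The hypotheses deserve two comments. Integrability cannot be omitted, as the graded Lie algebras of Cartan type show. Secondly, simplicity and strong primeness refer to the Lie product alone. So in characteristics $2$ and $3$ we do not treat pairs, such as those of totally singular quadratic forms, that are simple only when their higher operators are taken into account.

The article is arranged as follows. Sections \ref{sec:int} and \ref{sec:back} contain definitions and the results that we quote. In Section \ref{sec:V} we show that $V=(L_{-n},L_n)$ is a strongly prime quadratic Jordan pair, apart from one case in characteristic $2$. Sections \ref{sec:assoc} and \ref{sec:nonPI} treat the case where no local algebra of $V$ is PI. The use of $V$, of polynomials that ``eat'' associative products, and of the fact that a subalgebra acts specially on a quotient all go back to \cite{Z1,Z2}. The main new step is Proposition \ref{prop:lift}, where a one-parameter deformation of $L$ inside $L[t]$ replaces the theory of primitive algebras and absorbers. In Section \ref{sec:PI} we show that in the remaining cases there is an extremal element. Local finiteness then follows as in \cite{ZK,CSUW}. We conclude with algebraic groups, as in \cite{BoDS}, and with an ultraproduct of simple sections modelled on \cite{Ha}. Section \ref{sec:main} contains the main theorems.

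\smallskip\noindent\textbf{Assumptions and notation.}
\emph{Algebras are defined over a field $\bK$ of characteristic $p\ge0$, and a grading is always a $\bZ$-grading with finite support.} If $L$ is graded, $\pi_i$ is the projection onto $L_i$, and $L_+$ and $L_-$ are the sums of the components of positive and of negative degree. For elements $x,y,a,\dots$ of a Lie algebra $L$ we write $X=\ad x$, $Y=\ad y$, $A=\ad a$, and so on. The associative algebra generated by $\ad L$ is denoted by $M(L)$. Associative algebras need not be unital, and $R^1$ is the unital hull of $R$. Involutions preserve degrees, and we write
\[T(r)=r-r^*.\]
As in \cite{AFS}, a \emph{split} Lie algebra is a Chevalley algebra modulo its centre, and a \emph{form} of an object is an object that becomes isomorphic to it over an extension field.

\section{Integrable gradings}\label{sec:int}

\subsection{Exponentials}

\begin{definition}
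Let $L$ be a graded Lie algebra and let $x\in L_i$ with $i\ne0$. An \emph{exponential} of $x$ is an automorphism $e(t)=\sum_{k\ge0}t^ke_k$ of the $\bK[t]$-algebra $L[t]$ such that $e_0=1$, $e_1=X$, and $e_k\in\End(L)$ is homogeneous of degree $ki$. We say that $L$ is \emph{integrable} if every such $x$ has an exponential.
\end{definition}

If $e$ and $e'$ are exponentials of $x,x'\in L_i$, then $e(\lm t)e'(\mu t)$ is an exponential of $\lm x+\mu x'$. So integrability is preserved by extension of scalars. If $L_i=0$ for $|i|>n$, and $p=0$ or $p>3n$, then $\sum_{k\le 2n}t^kX^k/k!$ is an exponential, because $[X^ja,X^kb]=0$ for $j+k>3n$. For any exponential, the coefficient of $t^2$ in $eAe^{-1}=\ad(ea)$ gives
\begin{equation}\label{eq:basic}
\ad(e_2a)=e_2A-XAX+A(X^2-e_2).
\end{equation}

Let $G$ be the group generated by all automorphisms $e(\lm)$ with $\lm\in\bK$. If $\bK$ is infinite and $L$ is generated by $L_-+L_+$, then the span of $G$ contains $M(L)^1$. In that case \emph{every $G$-stable subspace is an ideal}.

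\subsection{The central closure}
Let $L$ be a prime Lie algebra. The maps from nonzero ideals into $L$ that commute with $\ad L$, taken up to restriction, form a field $C$, the \emph{extended centroid}. Let $CL$ be the central closure, and put
\[\bar L=CL\otimes_C\bar C,\]
where $\bar C$ is an algebraic closure of $C$. By \cite{EMO}, the algebras $CL$ and $\bar L$ are prime with extended centroids $C$ and $\bar C$, and each nonzero ideal of $\bar L$ contains a nonzero ideal of $L$.

\begin{lemma}\label{lem:closure}
Let $L$ be a graded Lie algebra in which $[I,I']\ne0$ for all nonzero graded ideals $I,I'$. Then $L$ is prime, each nonzero ideal contains a nonzero graded ideal, and the grading and all exponentials extend $C$-linearly to $CL$.
\end{lemma}

\begin{proof}
The highest components of the elements of an ideal span a graded ideal, so $L$ is prime. An element of $C$ that is homogeneous of nonzero degree on a graded ideal is nilpotent, and hence zero. In a nonzero ideal choose $a\ne0$ with as few nonzero components as possible. If $a_i,a_j$ are such components and $u\in M(L)^1$ is homogeneous, then $ua_i=0$ if and only if $ua_j=0$. So $ua_i\mapsto ua_j$ defines a nonzero element of $C$ of degree $j-i$, and therefore $a$ is homogeneous.

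It follows that each $\lm\in C$ is defined on a nonzero graded ideal $I$ and has degree $0$. The coefficients of an exponential $e$ map some power $I'$ of $I$ into $I$. By induction on $k$, the map $e_k\lm-\lm e_k$ commutes with $\ad L$ on $I'$, and so it vanishes because of its degree. Finally, $\sum\lm_ja_j=0$ in $CL$ if and only if $\sum[a_j,\lm_jb]=0$ for all $b$ in some nonzero graded ideal. Hence such relations are preserved by the $\pi_i$ and by $e$.
\end{proof}

\subsection{Strongly prime Lie algebras}
An element $c\in L$ is a \emph{sandwich on} an ideal $I$ if $[c,[c,I]]=0$ and $[c,[I,[c,I]]]=0$. When $I=L$ we just call $c$ a sandwich, and $L$ is \emph{nondegenerate} if it has no nonzero sandwich. We use the theorem of Zelmanov and Kostrikin \cite{ZK}: \emph{a Lie algebra generated by $k$ sandwiches is nilpotent, of class bounded in terms of $k$.}

\begin{definition}
A Lie algebra satisfies condition (N) if no nonzero element is a sandwich on a nonzero ideal. We call $L$ \emph{strongly prime} if it is prime and $\bar L$ satisfies (N).
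\end{definition}

For the algebras considered here and $p\ne2,3$, this has the usual meaning ``prime and nondegenerate'' (Proposition \ref{prop:usual}).

\begin{lemma}\label{lem:simple}
A simple integrable Lie algebra $L\ne L_0$ is generated by $L_-+L_+$ and is strongly prime.
\end{lemma}

\begin{proof}
The subalgebra generated by $L_-+L_+$ is an ideal. The sandwiches of the simple algebra $\bar L$ span a $G$-stable subspace, hence an ideal. This ideal is locally nilpotent by \cite{ZK}, so it is zero.
\end{proof}

\subsection{Lie algebras of associative type}

\begin{definition}\label{def:assoc}
A graded Lie algebra is of \emph{associative type} if it is graded isomorphic to $\fu/(\fu\cap Z(R))$. Here $R$ is a $*$-prime graded associative algebra with involution, $K=T(R)$, and $\fu$ is a graded subalgebra of $K$ that contains $[K,K]$ and all $K_i$ with $i\ne0$.
\end{definition}

Note that $Z(R)\subseteq R_0$, since $R$ has no nonzero central nilpotent elements. So the component of degree $i\ne 0$ of such an algebra is $K_i$.

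\section{Jordan and associative background}\label{sec:back}

\subsection{Jordan systems}
Jordan pairs and algebras are quadratic \cite{L,MZ}. A Jordan polynomial is \emph{essential} if its expansion in the free associative algebra is nonzero. A Jordan algebra is \emph{PI} if it satisfies an essential identity, which may be taken multilinear.

If $V$ is a nondegenerate Jordan pair and $0\neq y\in V^{-\sg}$, the \emph{local algebra} $V_y$ is $V^\sg/\ker Q_y$ with $U_a=Q_aQ_y$ and $a^2=Q_ay$. The local algebra of $V_y$ at $a$ is isomorphic to $V_{Q_ya}$. We use the following results.

\begin{itemize}
\item[(J1)] If $I$ is an ideal of a nondegenerate pair, the elements $x$ with $Q_Ix=0$ form an ideal $\Ann(I)$. It is the largest ideal that meets $I$ trivially \cite{Mc,Mo}.
\item[(J2)] The local algebras of a strongly prime (that is, prime and nondegenerate) pair are strongly prime. In a strongly prime algebra $J$, $U_aU_JU_b=0$ implies $a=0$ or $b=0$ \cite{ACLM}.
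\item[(J3)] If $J$ is a strongly prime PI algebra with centroid $\Gamma$, then $J$ embeds in $\Gamma^{-1}J$. This algebra is simple, unital, of finite capacity, and algebraic over the fraction field of $\Gamma$ \cite{MZ,ACM,FGM}.
\item[(J4)] If $J$ is a strongly prime algebra that is not PI, there is a prime associative algebra $B$, with symmetric Martindale algebra $\cQ$, such that $J$ is a subalgebra of $\cQ^+$. Moreover $J$ contains either $B$, or all $b+b^*$ for an involution of $B$ \cite{MZ}.
\item[(J5)] There is an essential Jordan pair polynomial $h$ with the following property. If $(S^-,S^+)$ is a special Jordan pair inside an associative algebra and $z\in S^\sg$ is a value of $h$, then
\begin{equation}\label{eq:eat}
S^\sg S^{-\sg}S^\sg S^{-\sg}z\subseteq S^\sg S^{-\sg}S^\sg .
\end{equation}
This is the existence of hearty pentad eaters \cite{D}, applied to polarized triple systems.
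\end{itemize}

\subsection{Generalized identities}
Let $B$ be a prime associative algebra, $\cQ$ its symmetric Martindale algebra, and $Z$ the centre of $\cQ$. Generalized polynomials are elements of the free product over $Z$ of $\cQ$ with a free algebra. We need Martindale's theorem \cite[Ch.~6]{BMM}.
\begin{itemize}
\item[(M)] Suppose that a nonzero multilinear generalized polynomial vanishes on $B$. If $B$ has an involution, the polynomial may involve variables $\xi_i^*$ as well as $\xi_i$. Then the elements $b\in B$ with $\dim_Zb\cQ b<\infty$ form a nonzero ideal.
\end{itemize}
A Jordan subalgebra of an associative algebra that is a finitely generated module over its centre is PI, since it satisfies essential alternating identities.

A $*$-prime algebra that is not prime has an essential ideal $B\oplus B^*$ with $B$ prime, and (M) applies to both summands. So for each $*$-prime algebra $R$ one of the following holds.
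\begin{itemize}
\item[(M1)] $R$ has a nonzero $*$-ideal $I$ such that $R^+$ has a PI local algebra at each element of $I$.
\item[(M2)] Whenever a multilinear expression in $\xi_1,\xi_1^*,\dots,\xi_k,\xi_k^*$ with coefficients in $R^1$ vanishes on $R$, so does the sum of those terms in which the variables occur without stars and in the order $\xi_1,\dots,\xi_k$.
\end{itemize}

\section{The extreme Jordan pair}\label{sec:V}

\emph{In this section, and in Sections \ref{sec:nonPI} and \ref{sec:PI}, $L\ne0$ is an integrable Lie algebra that is generated by $L_-+L_+$ and satisfies} (N). In particular $L$ is prime. Let $n$ be the largest $|i|$ with $L_i\ne0$, and put $V^\sg=L_{\sg n}$ for $\sg=\pm$. By the Poincar\'e--Birkhoff--Witt theorem, an $L_0$-submodule of $V^\sg$ is the component of degree $\sg n$ of the ideal that it generates.

\subsection{Exponentials of extreme elements}
An exponential of $x\in V^\sg$ has the form $1+tX+t^2e_2$, and $e_2$ and $X^2$ vanish on all components other than $V^{-\sg}$.

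\begin{lemma}\label{lem:extreme}
Let $e$ be an exponential of $x\in V^\sg$.
\begin{itemize}
\item[(i)] If $e_2$ and $X^2$ vanish on a nonzero ideal, then $x=0$.
\item[(ii)] Each nonzero ideal meets both $V^+$ and $V^-$.
\item[(iii)] Let $g$ be an automorphism of $L$ and let $\tau=\pm$. Put $\Phi=\pi_{\tau n}g\pi_{\sg n}$ and $\Phi^\sharp=\pi_{-\sg n}g^{-1}\pi_{-\tau n}$. Then $\Phi x$ has an exponential with second coefficient $\Phi e_2\Phi^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $x$ is a sandwich on the ideal by \eqref{eq:basic}. By (i), if $V^\sg\ne0$ then each nonzero graded ideal meets $V^{-\sg}$. Using this twice gives (ii). For (iii), replace the coefficient of $t^k$ in the automorphism $ge(t)g^{-1}$ by its component of the extreme degree $\tau kn$. The result is again an automorphism.
\end{proof}

\subsection{The quadratic operators}
We call $L$ \emph{regular} if $p\ne2$ or if $L$ has no nonzero derivation of degree $\pm2n$.

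\begin{proposition}\label{prop:V}
Suppose that $L$ is regular.
\begin{itemize}
\item[(i)] Each $x\in V^\sg$ has a unique exponential $e_x(t)=1+tX+t^2q(x)$ with $X^2=2q(x)$. In the notation of Lemma \ref{lem:extreme},
\begin{equation}\label{eq:struct}
q(\Phi x)=\Phi q(x)\Phi^\sharp.
\end{equation}
These statements remain true over any commutative algebra of scalars.
\item[(ii)] With $Q_xy=-q(x)y$, the pair $V=(V^-,V^+)$ is a strongly prime Jordan pair. Its triple product is $\{x,y,z\}=[[x,y],z]$, and $L_0$ acts on it by derivations.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $e(t)e(-t)=1+t^2\delta$, where $\delta=2e_2-X^2$ is a derivation of degree $\sg2n$. If $p\ne2$, multiply $e$ by the automorphism $1-\frac12t^2\delta$. If $p=2$ then $\delta=0$, and $e_2$ is unique because two choices differ by a derivation of degree $\sg2n$. Uniqueness gives $e_xe_z=e_{x+z}$, so $q$ is quadratic with linearization $XZ$. Over other scalars, existence follows by taking products and uniqueness is proved as before. Lemma \ref{lem:extreme}(iii) now gives \eqref{eq:struct}.

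(ii) Let $x,z\in V^\sg$, $y,y'\in V^{-\sg}$ and $d\in L_0$. Applying $e_x(t)$ to $[d,y']$ and to $[y,y']=0$, we get
\begin{equation}\label{eq:der}
[d,Q_xy']=Q_x[d,y']+\{x,y',[d,x]\},\qquad \{x,y,Q_xy'\}=\{x,y',Q_xy\}.
\end{equation}
So $L_0$ acts by derivations. Taking $d=[x,y]$ and using both identities gives the first Jordan pair axiom $\{x,y,Q_xy'\}=Q_x\{y,x,y'\}$.

Taking $d=[z,y]$ and $y'=y$ gives $\{Q_xy,y,z\}=(XY)^2z-2Q_xQ_yz$. On the other hand, \eqref{eq:basic} reads
\begin{equation}\label{eq:adQ}
\ad(Q_yx)=YXY-q(y)X-Xq(y).
\end{equation}
Applying this to $z$ and then applying $X$, we find the same value for $\{x,Q_yx,z\}$. This is the second axiom. The third, $Q_{Q_xy}=Q_xQ_yQ_x$, is \eqref{eq:struct} for $g=e_x(1)$. All three hold after extension of scalars.

The pair is nondegenerate by Lemma \ref{lem:extreme}(i). Suppose that $I$ and $I'=\Ann(I)$ are nonzero ideals of $V$. For $z\in I^-$, $x\in I'^+$ and $d\in L_0$, \eqref{eq:der} gives $Q_z[d,x]=-\{z,x,[d,z]\}\in I\cap I'=0$. By (J1), $I'^+$ is an $L_0$-submodule. So $q(z)$ vanishes on the ideal of $L$ generated by $I'^+$, contrary to Lemma \ref{lem:extreme}(i).
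\end{proof}

\subsection{Characteristic different from $2$ and $3$}

\begin{proposition}\label{prop:usual}
If $p\ne2,3$, a prime nondegenerate integrable Lie algebra that is generated by its components of nonzero degree is strongly prime.
\end{proposition}

\begin{proof}
When $p\neq 2,3$, an element $c$ of a nondegenerate Lie algebra with $[c,[c,I]]=0$ centralizes the ideal $I$ \cite{FGG}. So our algebra $L$ satisfies (N), and it suffices to show that $\bar L$ is nondegenerate.

Otherwise the sandwiches of $\bar L$ span a nonzero ideal, and this ideal contains some $0\ne x\in V^+$. The components of degree $\pm n$ of a sandwich are sandwiches. So $x=c_1+\dots+c_k$ with sandwiches $c_j\in\bar L_n$, and for $y\in V^-$ each $Q_yc_j=-\pi_{-n}e_y(1)c_j$ is a sandwich. By \cite{ZK}, $x$ and $Q_yx$ generate a nilpotent algebra whose class is bounded independently of $y$. Hence $V_x$ is nil of bounded index, which contradicts (J2) and (J3).
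\end{proof}

\section{Lie subalgebras of graded associative algebras}\label{sec:assoc}

\emph{In this section $R$ is a graded associative algebra with involution such that $R_i=0$ for $|i|>n$, and $S$ is a graded Lie subalgebra of $R$ consisting of skew elements.} We fix subspaces $E^\sg\subseteq S_{\sg n}$. The letters $x$ and $y$, with or without decorations, denote elements of $E^+$ and $E^-$ respectively.

Let $\cA$ be the associative algebra generated by $E^-+E^+$. It is spanned by alternating products. Let $\cU$ be the unital associative algebra generated by $S_-$. It is spanned by \emph{words}, that is, by possibly empty products of homogeneous elements of $S_-$. We constantly use the fact that a product vanishes if it has a segment of degree outside $[-n,n]$.

\subsection{Absorbing words of degree $-n$}

\begin{lemma}\label{lem:absorb}
Suppose that $[S_0,E^\sg]\subseteq E^\sg$ for $\sg=\pm$. Let $\cC_1$ be the ideal of $\cA$ generated by all elements
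\[x_2y_0x_1y\,(x_3y'x_4y''x_5-x_4y'x_5y''x_3).\]
Then $\cU_{-n}\cC_1\subseteq\cA$.
\end{lemma}

\begin{proof}
Let $u=a_1\cdots a_k$ be a word of degree $-n$, and put $d=[a_1,[\dots[a_k,x]\dots]]\in S_0$. Then $[d,y]=uxy-yxu^*$ and $[d,x']=xu^*x'-x'ux$. So in the $\cA$-bimodule $R/\cA$ we have
\begin{equation}\label{eq:move}
uxy\equiv yxu^*,\qquad xu^*x'\equiv x'ux,\qquad\text{and hence}\qquad uxyx'\equiv yx'ux.
\end{equation}
The same holds with $u$ and $u^*$ interchanged. Put $F(1,2,3)=x_1ux_2yx_3$. By \eqref{eq:move}, $F(1,2,3)\equiv x_1yx_3ux_2$, and also
\[F(1,2,3)\equiv x_2u^*x_1yx_3\equiv x_2yx_3u^*x_1\equiv x_2yx_1ux_3\equiv F(2,3,1).\]
Now consider
\[(x_1ux_2yx_3)y'x_4y''x_5\equiv x_1y(x_3ux_2y'x_4)y''x_5\equiv x_1yx_3y'(x_4ux_2y''x_5).\]
This class is unchanged by the $3$-cycles on each of $\{1,2,3\}$, $\{2,3,4\}$ and $\{2,4,5\}$. So it is unchanged by all even permutations of the $x_j$. Thus $x_1ux_2y\gamma\equiv0$, where $\gamma$ is the bracket in the statement, and $ux_2y_0x_1y\gamma\equiv y_0x_1ux_2y\gamma\equiv0$.

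Finally, $\{r\in\cA:\cU_{-n}r\subseteq\cA\}$ is a right ideal that contains $E^-\cA$. By \eqref{eq:move} it is closed under left multiplication by $xy$. So it contains $\cC_1$.
\end{proof}

\subsection{An associative subalgebra whose traces lie in $S$}

\begin{lemma}\label{lem:column}
Suppose that $T(\cA_{\pm n})\subseteq S$, and that $\cC$ is a graded $*$-ideal of $\cA$ with $\cU_{-n}\cC\subseteq\cA$. Put $D=(\cC^{2n+1})_n$ and $\cG=\cU D\,\cU$. Then $\cG$ is a $*$-subalgebra of $R$, and
\[T(\cG_i)\subseteq S\quad(i\ne0),\qquad T([\cG,\cG])\subseteq S.\]
\end{lemma}

\begin{proof}
We have $D\,\cU D=D\,\cU_{-n}D\subseteq D$, so $\cG$ is a $*$-subalgebra. Write $r\approx r'$ if $T(r-r')\in S$. Then $r^*\approx-r$, and $r\approx0$ implies $[s,r]\approx0$ for $s\in S$. Below, $a\in S_-$ is homogeneous and $v,w$ are words.

\emph{Step 1: $vD\approx0$ if $\deg v\ne-n$.} This is clear for $v=1$, so suppose that $-n<\deg v<0$. For $c\in\cA_n$ and $d=[x,y]$ we have
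\[[d,vc]=vcyx,\qquad [d,vca]=0\quad\text{if }\deg a>-n.\]
Since $T(ax)=[a,x]$, the first formula shows that
\begin{equation}\label{eq:aA}
a\cA_n\approx0\quad\text{if }\deg a>-n.
\end{equation}
Next suppose that $vc\approx0$ and $\deg av>-n$. Then $avc-vca\approx0$, and bracketing with $d$ gives $avcyx\approx0$. By induction, $vc\approx0$ when $v$ has $k$ letters and $c$ is an alternating product of length at least $2k-1$. This covers $D$, since $k<n$.

\emph{Step 2: $vcw\approx wvc$ for $c\in D$.} We first claim that $[a,uc]\approx0$ for every word $u$. By Step 1 we can assume that $\deg u=-n$, so that $[a,uc]=-uca$. If $\deg a=-n$, then $uca\in\cU_{-n}\cC\cC\,\cU_{-n}\subseteq\cA$, and so $uca\approx 0$. Otherwise, since $uc\in\cA_0$, the element $uca$ is a sum of terms $yc'a=[y,c'a]$ with $c'\in\cA_n$. Here $c'a\approx ac'^*\approx0$ by \eqref{eq:aA}. This proves the claim.

Now use induction on the length of $w$. By the induction hypothesis and the claim, $[a,vcw]\approx[a,wvc]\approx0$. Hence $vcwa\approx avcw\approx wavc$.

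Steps 1 and 2 show that $T(\cG_i)\subseteq S$ for $i\ne0$.

\emph{Step 3: commutators.} It remains to treat $[vcw,v'c'w']$ when it has degree $0$. It vanishes unless $u=w'v$ and $u'=wv'$ both have degree $-n$. In that case it is $\approx[uc,u'c']\in[\cA_0,\cA_0]$ by Step 2. For $r\in\cA_n$ and $s\in\cA_{-n}$ we have $yr\approx ry\approx yr^*$, and similarly $sx\approx s^*x$. Therefore
\[y_1x_1y_2x_2\cdots y_kx_k\approx-y_1x_ky_k\cdots x_2y_2x_1\approx y_2x_2\cdots y_kx_ky_1x_1 .\]
Together with its image under $*$, this shows that $[\cA_0,\cA_0]\approx0$.
\end{proof}

\section{Lie algebras without PI local algebras}\label{sec:nonPI}

\emph{In this section we assume, in addition to the assumptions of Section \ref{sec:V}, that $L$ is regular and that no local algebra of $V$ is PI.}

\subsection{Absence of identities}

\begin{lemma}\label{lem:generic}
Let $0\ne z\in V^\sg$ and $J=V_z$, and let $J\subseteq\cQ$ be as in \textup{(J4)}.
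\begin{itemize}
\item[(i)] No nonzero generalized polynomial vanishes on $J$.
\item[(ii)] If $N$ is a nonzero graded ideal of $L$, no essential multilinear Jordan polynomial vanishes on the image of $N_{-\sg n}$ in $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, after linearization, (M) provides a nonzero ideal $I$ of $B$. If $J\cap I=0$, then $r^*=-r$ on $I$. In that case $I$ is anticommutative, so $\cQ$ and $J$ are PI. If $0\ne a\in J\cap I$, then the local algebra $J_a$ is PI. Both conclusions contradict our assumption.

(ii) By Lemma \ref{lem:extreme}(i), the image contains some $w\ne0$. Hence it contains $abw+wba$ for all $a,b\in J$. Substituting such expressions in an essential multilinear polynomial gives a nonzero generalized polynomial, so (i) applies.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $N$ be a nonzero graded ideal of $L$, and let $M$ be a nonzero graded ideal of $N$. Then $M_n\ne0$, and the centralizer of $M$ in $N$ is zero.
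\end{lemma}

\begin{proof}
Let $0\ne m\in M$ be homogeneous. By Lemma \ref{lem:extreme}(ii) and the Poincar\'e--Birkhoff--Witt theorem, $0\ne um\in V^+$ for some possibly empty product $u$ of operators in $\ad L_+$. By two applications of Lemma \ref{lem:generic}(ii), there is an operator $\Theta=XX'YY'$, with $x,x'\in N_n$ and $y,y'\in N_{-n}$, such that $\Theta um\ne0$.

Now suppose that an operator $\Theta'$ lies in the algebra generated by $\ad N$ and has image in $V^+$. Then the same is true of $\Theta'A=-[A,\Theta']$ for $a\in L_+$. So $\Theta u$ lies in that algebra, and $\Theta um\in M_n$.

If $M$ were abelian and $0\ne z\in M_n$, then $\{\{a,z,b\},z,\{c,z,d\}\}$ would vanish for all $a,b,c,d\in N_{-n}$, contrary to Lemma \ref{lem:generic}(ii). So $N$ has no nonzero nilpotent graded ideal. It follows that $M$ and $[M,M]$ have the same centralizer $M'$ in $N$. Since $[L,[M,M]]\subseteq M$, the space $[L,M']$ centralizes $[M,M]$. Thus $M'$ is an ideal of the prime algebra $L$, and so $M'=0$.
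\end{proof}

\subsection{Lifting $L$ to an associative algebra}
Take the free associative algebra with a generator $\xi_a$ of degree $i$ for each $a\in L_i$, $i\ne0$. Let $\tilde R$ be its quotient by the ideal generated by the components of degree outside $[-n,n]$. Give $\tilde R$ the involution with $\xi_a^*=-\xi_a$. Let $S$ be the smallest graded Lie subalgebra of $\tilde R$ that contains the generators and contains $xyx$ whenever $x\in S_{\sg n}$ and $y\in S_{-\sg n}$.

\begin{proposition}\label{prop:lift}
There is a graded epimorphism $\ph:S\to L$ such that $\ph(\xi_a)=a$, and $\ph(xyx)=Q_{\ph x}\ph y$ for $x\in S_{\sg n}$ and $y\in S_{-\sg n}$.
\end{proposition}

\begin{proof}
Consider the homogeneous formal expressions $f$ built from the generators by linear combinations, brackets and $Q$. We must show that if $f$ vanishes in $\tilde R$, then its value $f(a_1,\dots,a_m)$ in $L$ is zero. These values span a graded ideal of $L$. So if the assertion fails, one such value $v$ is a nonzero element of $V^+$. Since $V_v$ is not PI, we can choose $y\in V^-$ with $Q_yv\ne0$.

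\emph{Step 1: a deformation.} Let $x\in V^+$, and put $g=e_x(1)e_y(t)$ and $\hat L=L[[t]]$. The decomposition $\hat L=\hat L_{<i}\oplus g\hat L_{\ge i}$ holds modulo $t$, and therefore it holds. Put $\Lambda_i=\hat L_{\le i}\cap g\hat L_{\ge i}$. Then $\pi_i$ and $\pi_ig^{-1}$ both map $\Lambda_i$ bijectively onto $\hat L_i$, and both families of maps respect brackets. So there is a graded automorphism $\beta$ of $\hat L$ with
\[\beta(\pi_ig^{-1}b)=\pi_ib\quad(b\in\Lambda_i),\qquad \beta\equiv1\pmod t.\]

If $a\in L_i$ with $i>0$, the components of $ga$ have degrees congruent to $i$ modulo $n$. Hence $ga\in\Lambda_i$ and $\beta a=\pi_iga$. Similarly $\beta^{-1}a=\pi_ig^{-1}a$ if $i<0$. Thus \emph{$\beta$ on $L_+$ and $\beta^{-1}$ on $L_-$ are polynomial in $t$, of degree at most $2$}. In particular,
\begin{equation}\label{eq:Berg}
\beta a=a+t\{x,y,a\}+t^2Q_xQ_ya\qquad(a\in V^+).
\end{equation}

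\emph{Step 2: negligible operators.} Let $F_k$ be the space of polynomials in $L[t]$ of degree at most $k$ in $t$, and put $F'_k=F_k\cap\beta F_k$. Then $L_-[t]\cap F_k\subseteq F'_{k+2}$.

We consider operators $\Theta$ on $L[t]$ that depend on $x$. Call $\Theta$ \emph{bounded} if there is an $s$ with $\Theta F_k\subseteq F_{k+s}$ and $\Theta F'_k\subseteq F'_{k+s}$ for all $k$ and $x$. Call it \emph{negligible} if there is an $s$ with $\Theta F_k\subseteq F'_{k+s}$ for all $k$ and $x$. The negligible operators form an ideal in the algebra of bounded operators.

A bounded operator that is homogeneous of degree $i$, with $|i|>n$, is negligible. Indeed, if $i<-n$ its image lies in $L_-[t]$, and if $i>n$ it factors through the projection onto $L_-[t]$. Moreover, if $z\in F'_s$ with $s$ independent of $x$, then $\ad z$ is bounded. If in addition $z$ has degree $\pm n$, then $q(z)$ is bounded by \eqref{eq:struct}, and hence negligible.

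Put $\tilde a_j=\beta a_j$ if $a_j\in L_+$, and $\tilde a_j=a_j$ if $a_j\in L_-$. Then $\tilde a_j\in F'_2$. Let $c=f(\tilde a_1,\dots,\tilde a_m)$, so that $c\equiv v\pmod t$. By \eqref{eq:adQ} and induction on the construction of $f$, the operator $\ad c$ is congruent modulo negligible operators to the associative expansion of $f$ evaluated at the $\ad\tilde a_j$. Every monomial of that expansion has a segment of degree outside $[-n,n]$. So $\ad c$ is negligible, and there is an $s$, \emph{independent of $x$}, with
\[c\in F'_s,\qquad [L,c]\subseteq F'_s.\]

\emph{Step 3: the contradiction.} Pass to $J=V_y\subseteq\cQ$, and use the same letters for images. Write $c=\sum t^jc_j$, so that $c_0\ne0$. By \eqref{eq:Berg}, $\beta$ induces the map $a\mapsto(1+tx)a(1+tx)$. For $b_1,b_2\in J$, the element $b_1b_2c+cb_2b_1$ is the image of an element of $[L_0,c]$. So both it and $c$ lie in $(1+tx)\cQ[t]$, with cofactors of degree at most $s+1$. Hence $b_1b_2c=(1+tx)r$ with $\deg r\le s+1$. Comparing coefficients, we get a telescoping sum
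\[\sum_j(-x)^{s+2-j}\,b_1b_2\,c_j=0\qquad(b_1,b_2\in J).\]
By Lemma \ref{lem:generic}(i), the elements $1,x,\dots,x^{s+2}$ are linearly dependent over the centre of $\cQ$. This holds for every $x\in J$. So the Capelli polynomial alternating in these powers vanishes on $J$, which contradicts Lemma \ref{lem:generic}(i).
\end{proof}

\subsection{An ideal of associative type}

\begin{proposition}\label{prop:nonPI}
$L$ has a nonzero graded ideal of associative type, with $R_i=0$ for $|i|>n$. If $L$ is simple, one can take $R$ to be $*$-simple and $\fu=[K,K]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebra $\cE$.} Apply Section \ref{sec:assoc} to $S\subseteq\tilde R$, with $E^\sg$ the space of all $z\in S_{\sg n}$ that satisfy \eqref{eq:eat} for the pair $(S_{-n},S_n)$. These spaces are stable under $\ad S_0$. By induction on length,
\[\cA_{\sg n}\subseteq S_{\sg n}+S_{\sg n}S_{-\sg n}S_{\sg n},\]
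and so $T(\cA_{\sg n})\subseteq S$. By Lemma \ref{lem:absorb}, we can use Lemma \ref{lem:column} with $\cC=\cC_1\cap\cC_1^*$.

The space $D$ is stable under $\ad S_0$ and is killed by $\ad S_+$. So the $\ad S$-module that it generates lies in $\cG$. Let $\cE\subseteq\cG$ be the associative algebra generated by this module. It is a graded $*$-subalgebra with
\[[S,\cE]\subseteq\cE,\qquad \cE_n=D,\qquad\cE_{-n}\subseteq\cA .\]
Elements of $\cE_0$ act on either side of $D$ as elements of $\cA_0$. Put $\tilde\fu=T(\cE)\cap S$. This is an ideal of $S$, and it contains $[T(\cE),T(\cE)]$ and all $T(\cE_i)$ with $i\ne0$. So $N=\ph(\tilde\fu)$ is a graded ideal of $L$, and $\tau=\ph T$ is defined on $\cE_i$ for $i\ne0$.

We claim that $N\ne0$. By (J5), values of $h$ lie in $E^\pm$. Form an element $c\in D$ as a product of generators of $\cC_1$, their images under $*$, and elements of $E^-$. For the letters use copies of $h$ in disjoint sets of variables. Then $T(c)$ is a Jordan pair polynomial in these variables. It is essential, because the free associative algebra is a domain and $c$ and $c^*$ begin with different variables. Fix $0\ne y\in V^-$ and evaluate the polynomial on the subpair $(Q_yV^+,V^+)$, which maps onto $(V_y,V_y)$. By Lemma \ref{lem:generic}(i), some value is nonzero. Hence $\tau(D)\ne0$.

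\emph{Step 2: the algebra $R$.} Let $\cI$ be the sum of all graded ideals $I$ of $\cE$ with $\tau(I_n)=0$. It is a $*$-ideal, and we put $R=\cE/\cI$. If $z\in(\tilde\fu\cap\cI)_n$, then $zT(s)z=T(zsz)$ for $s\in\cE_{-n}$, so $Q_{\ph z}N_{-n}=0$ and $\ph z=0$. By Lemma \ref{lem:sub}, $\ph(\tilde\fu\cap\cI)=0$. So $\ph$ induces an epimorphism $\fu\to N$, where $\fu$ is the image of $\tilde\fu$ in $R$. Let $\fk$ be its kernel.

Each nonzero graded $*$-ideal $I$ of $R$ has $\tau(I_n)\ne0$, so $I\cap\fu$ maps onto a nonzero ideal of $N$. By Lemma \ref{lem:sub}, two such ideals of $N$ cannot commute. Passing to highest components, we conclude that $R$ is $*$-prime. Each nonzero $*$-ideal $I$ of $R$ contains a nonzero graded one, namely the ideal generated by $R_nIR_n\subseteq R_n$.

Suppose that (M1) holds. Then there is a $z\in T(R_n)$ with $\ph z\ne0$ at which $R^+$ has a PI local algebra. A multilinear identity of this local algebra then holds on the image of $N_{-n}$ in $V_{\ph z}$, contrary to Lemma \ref{lem:generic}(ii). So $R$ satisfies (M2).

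\emph{Step 3: $\fk_n=0$.} Put $D^0=\{c\in D:\tau(c\cA_0^1)=0\}$. Let $d=[x,y]$ with $x\in E^+$ and $y\in E^-$. For $c\in D$ and $a\in\cA_0^1$ we have $[d,T(ca)]=T(xyca)-T(cad)$. Hence $D^0$ is an $\cA_0$-bimodule, and so $D^0\subseteq\cI$.

Now let $k\in\tilde\fu_n$ with $\ph k=0$. For $y\in T(\cE_{-n})$ and $a\in\cA_0^1$ we have
\[T(kyka)=[[k,y],T(ka)]-kT(ay)k,\]
and $\ph$ kills the right side. So $kyk\in D^0$. In $R$ this says that $kT(\xi)k=0$ for all $\xi$. By (M2), $kRk=0$, and so $k=0$ in $R$.

\emph{Step 4: $\fk$ is central.} Put $I=R^1R_nRR_nR^1$. It is spanned by the elements $r=a\xi b$, where $a\in R^1R_n$ and $b\in R_nR^1$ are homogeneous and $\xi\in R$. Such an element is homogeneous, of a degree that does not depend on $\xi$.

Let $k\in\fk$ be homogeneous, let $r$ have nonzero degree, and put $w=[k,r]$. Then $T(w)=[k,T(r)]\in\fk$. Take two more such elements $r_1=a_1\xi_1b_1$ and $r_2=a_2\xi_2b_2$, with $a_1,b_2\in R_n$. The product $r_1wr_2$ lies in $R_n$, so it vanishes unless the three degrees add up to $n$. In that case, bracket $T(w)$ with those of $T(r_1)$, $T(r_2)$ that have nonzero degree. The result lies in $\fk_n=0$, so (M2) again gives $r_1wr_2=0$. Thus $IwI=0$, and $w=0$.

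So $k$ commutes with $I'=\sum_{i\ne0}(I_i+I_iI_{-i})$. This is a nonzero $*$-ideal of $I$, and it contains the nonzero $*$-ideal $II'I$ of $R$. Hence $k\in Z(R)$. Since $N$ has zero centre, $\fk=\fu\cap Z(R)$, and $N$ is of associative type.

\emph{Step 5: the simple case.} Here $N=L$. For each nonzero graded $*$-ideal $I$ of $R$, the ideal $I\cap\fu$ maps onto $L$, so $K_n\subseteq I$. Hence the ideal $R'$ generated by $K_n$ is the least nonzero $*$-ideal. It is $*$-simple by Andrunakievich's lemma. Put $K'=T(R')$. The ideal $K'\cap\fu$ maps onto $L$, and hence so does $[K',K']$. As $\fk\subseteq R_0$, it follows that $K'_i\subseteq[K',K']$ for $i\ne0$. So we can replace $R$ by $R'$.
\end{proof}

\begin{remark}
This section used exponentials only for elements of $V^\pm$, and these always exist when $p\ne2,3$.
\end{remark}

\section{Lie algebras with extremal elements}\label{sec:PI}

\emph{In this section we assume, in addition to the assumptions of Section \ref{sec:V}, that $\bK$ is algebraically closed and is the extended centroid of $L$.} We call $0\ne x\in V^\sg$ \emph{extremal} if it has an exponential with $X^2=2e_2$ and $e_2L=\bK x$.

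\subsection{Existence of extremal elements}

\begin{lemma}\label{lem:PI}
If $L$ is regular and some local algebra of $V$ is PI, then $L$ has an extremal element.
\end{lemma}

\begin{proof}
By symmetry, suppose that $J=V_y$ is PI, where $0\ne y\in V^-$. Let $\Gamma$ be its centroid. It suffices to show that $\Gamma=\bK$. For then, by (J3), $J$ has an idempotent $\varepsilon\neq0$ with $U_\varepsilon J=\bK\varepsilon$, and $Q_y\varepsilon$ is extremal.

For an automorphism $g$, let $\Psi_g\in\End(J)$ be the map induced by $a\mapsto\pi_ngQ_ya$. By \eqref{eq:struct}, $U_{\Psi_ga}=\Psi_gU_a\Psi_{g^{-1}}$. Choose $x\in V^+$ whose class in $J$ is a nonzero $\Gamma$-multiple of the identity of $\Gamma^{-1}J$. Each $g\in G$ is the value at $t=1$ of an automorphism $g(t)$ of $L[t]$, polynomial in $t$, with $g(0)=e_x(1)$. Put $\Psi=\Psi_{g(t)}$ and $\Psi^\sharp=\Psi_{g(t)^{-1}}$. Both have constant term $-U_x$. Let $d$ be the degree of $\Psi$ in $t$.

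Let $\Gamma\otimes\Gamma$ act on $\End(J)[t]$ by $(\alpha\otimes\alpha')\Theta=\alpha\Theta\alpha'$. For $\nu,\nu'\in\Gamma\otimes\Gamma$, expansion gives $U_{(\nu\Psi)a}=(\nu^2\Psi)U_a\Psi^\sharp$, and therefore
\begin{equation}\label{eq:nu}
U_{(\nu\Psi)a}U_b\,(\nu'\Psi)=(\nu^2\nu'\Psi)\,U_aU_{\Psi^\sharp b}.
\end{equation}
If $\nu\nu'\Psi=0$, it follows that $U_{(\nu\Psi)a}U_JU_{(\nu'\Psi)c}=0$ for all $a,c\in J$. Taking lowest coefficients in $t$ and using (J2), we see that the annihilator $\mathfrak p$ of $\Psi$ in $\Gamma\otimes\Gamma$ is a prime ideal.

Let $\gamma\in\Gamma$ and $\nu=\gamma\otimes1-1\otimes\gamma$. Then $\nu\Psi\equiv0\pmod t$. With $\Theta=U_xU_{\Psi^\sharp x}$, formula \eqref{eq:nu} gives $(\nu^{2k}\Psi)\Theta^k\equiv0\pmod{t^{2k}}$. Take $2k>d$. The operator $\Theta^k$ is $\Gamma$-linear, and its constant term is a nonzero element of $\Gamma$. So modulo $t^{d+1}$ it is a left divisor of some $0\ne\alpha\in\Gamma$. Since $(\nu^{2k}\Psi)\alpha$ has degree at most $d$, it is zero. That is, $\nu^{2k}(1\otimes\alpha)\in\mathfrak p$. But $1\otimes\alpha\notin\mathfrak p$, so $\nu\in\mathfrak p$.

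Thus $\gamma$ commutes with every $\Psi_g$. Hence it commutes with the map induced by $a\mapsto\pi_nuQ_ya$, for each $u\in M(L)^1$. Suppose that $\sum u_jQ_ya_j=0$, with $u_j\in M(L)^1$ and $a_j\in J$. Then $q(y)$ vanishes on the ideal generated by $\sum u_jQ_y\gamma a_j$, so this element is zero. Therefore $uQ_ya\mapsto uQ_y\gamma a$ defines an element of the extended centroid, and $\gamma\in\bK$.
\end{proof}

\begin{lemma}\label{lem:irregular}
If $L$ is not regular, then $L$ has an extremal element.
\end{lemma}

\begin{proof}
Here $p=2$. Let $\cD^\sg$ be the space of derivations of degree $\sg2n$, and suppose by symmetry that $0\ne\delta\in\cD^+$.

\emph{Step 1: the derivation $\delta$.} The space $\delta V^-$ is an $L_0$-submodule of $V^+$ that commutes with $L_i$ for $i\ne0,-n$. So the ideal that it generates lies in degrees $0,\pm n$, and is centralized by all other components. Thus $L=V^-\oplus L_0\oplus V^+$, and we may take $n=1$.

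The map $\delta$ commutes with $\ad(L_0+V^+)$. So if its kernel in $V^-$ were nonzero, $\delta$ would kill a nonzero ideal, and $\delta L$ would centralize that ideal. Hence $\delta$ is injective on $V^-$.

By Lemma \ref{lem:extreme}(ii), an endomorphism $c$ of the $L_0$-module $V^\sg$ defines an element $uv\mapsto ucv$ of the extended centroid. So $c$ is a scalar. Consequently either $\cD^-=0$, or $\delta:V^-\to V^+$ is bijective and $\cD^-=\bK\delta^{-1}$. For $a\in L$ and every derivation $\partial$ we therefore have
\begin{equation}\label{eq:delta}
\delta^2=0,\qquad\delta A\delta=0,\qquad\delta\partial\delta\in\bK\delta,
\end{equation}
and $\delta\partial\delta=0$ if $\cD^-=0$.

\emph{Step 2: conjugates of $\delta$.} Let $y\in V^-$ have an exponential $e=1+tY+t^2q$. Then $Y^2\in\cD^-$, and $e^{-1}$ is an exponential of $y$ with second coefficient $q+Y^2$. On $V^-$ put $\theta=q\delta$ and $\lm=Y^2\delta\in\bK$. The derivation $u=e(1)\delta e(1)^{-1}$ satisfies \eqref{eq:delta} in place of $\delta$, and its components satisfy
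\[u_{-2}=q\delta(q+Y^2)\in\cD^-,\qquad u_{-1}|_{L_0}=q\delta Y,\qquad u_0|_{V^-}=\theta.\]
We may add any element of $\cD^-$ to $q$. By solving a quadratic equation, we can thus arrange that $u_{-2}=0$. We then call $e$ \emph{normal}. This is equivalent to $\theta(\theta+\lm)=0$, so $e^{-1}$ is normal too.

Let $e$ be normal. For $d\in L_0$, the coefficient of $t^2$ in $e[d,\delta y]$ gives
\[u_{-1}d=q[d,\delta y]=[d,\theta y]+[Yd,Y\delta y]=[\theta y+\lm y,d].\]
So the derivation $u_{-1}+\ad(\theta y+\lm y)$ kills $V^-+L_0$. Its image is then an ideal of $L_0$ that centralizes $V^-$. This generates an ideal of $L$ that does not meet $V^-$, so it is zero. Hence $u_{-1}$ is inner.

The lowest components of $u^2=0$ and $uAu=0$ show that $u_{-1}$ is given by a sandwich, so $u_{-1}=0$. Now $u^2=0$ gives $\theta^2=0$. The same argument for $e^{-1}$ gives $(\theta+\lm)^2=0$. Hence $\lm=0$ and $Y^2=0$. If $y\ne0$, then $\theta\ne0$, by Lemma \ref{lem:extreme}(i) applied to the ideal generated by $\delta V^-$.

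\emph{Step 3: rank one.} The class of $q\delta$ in $\End(V^-)/\bK$ does not depend on the choice of exponential, and it is a quadratic function of $y$. By Step 2 it is nonzero for $y\ne0$.

Fix $y\ne0$, and let $z\in V^-$. Choose normal exponentials for both, and write $q_z$ and $\theta_z$ for the operators belonging to $z$. Since $\theta_z$ is the restriction of a derivation of degree $0$, the last relation in \eqref{eq:delta}, applied to $u$, gives $\theta\theta_z\theta\in\bK\theta$. Apply Lemma \ref{lem:extreme}(iii) to the automorphisms $1+\delta$ and $e(1)$. It shows that $\theta z$ has an exponential with second coefficient $q'=q\delta q_z\delta q$, and $q'\delta=\theta\theta_z\theta$.

So on $\theta V^-$ our quadratic function takes values in a line and has no nontrivial zero. Hence $\theta V^-$ is a line, say $\bK\theta z$. For this $z$ we have $\theta\theta_z\theta\ne0$, so $\cD^-\ne0$ and $\delta$ is bijective. Therefore $q'L=\bK\theta z$, and $\theta z$ is extremal.
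\end{proof}

\subsection{The ideal generated by an extremal element}
\emph{For the rest of the section, let $x$ be extremal.} Let $\Omega=Gx$, and let $N$ be the span of $\Omega$, which is an ideal. By conjugation, each $u\in\Omega$ has a one-parameter group of automorphisms
\[\varepsilon_u(t):b\mapsto b+t[u,b]+t^2\kappa_u(b)u,\]
where $\kappa_u$ is a linear form. By \eqref{eq:basic},
\begin{equation}\label{eq:Premet}
\begin{gathered}
{}[u,[u,b]]=2\kappa_u(b)u,\\
[u,[a,[u,b]]]=\kappa_u([a,b])u+\kappa_u(b)[a,u]-\kappa_u(a)[u,b].
\end{gathered}
\end{equation}
For a finite set $\Sigma\subseteq\Omega$, let $\fg_\Sigma$ be the subalgebra that it generates. Let $H_\Sigma$ be the group of automorphisms of $N$ generated by the $\varepsilon_u(t)$ with $u\in\Sigma$.

\begin{lemma}\label{lem:N}
The algebra $N$ is central simple. Each $\fg_\Sigma$ is finite dimensional. Each $H_\Sigma$ spans a finite dimensional algebra, and so is a connected linear algebraic group.
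\end{lemma}

\begin{proof}
By Lemma \ref{lem:extreme}(i), no $\kappa_u$ vanishes on $N$, and the common kernel of the $\kappa_u$, being an ideal, is zero. Let $I$ be a nonzero ideal of $N$. By (N) it is not abelian, so $\kappa_u([a,b])\ne0$ for some $a,b\in I$ and $u\in\Omega$. By \eqref{eq:Premet}, every $u$ with this property lies in $I$. Any two points of $\Omega$ lie on a polynomial curve $g(t)x$, so $\Omega\subseteq I$.

Thus $N$ is simple. By \eqref{eq:Premet}, $M(N)$ contains a nonzero operator of finite rank. So each element of the centroid has an eigenvector, and $N$ is central.

Let $\mathcal B$ be the unital algebra generated by the action of $\fg=\fg_\Sigma$ on $N/\fg$. In $\mathcal B$ we have $u^2=0$ and $uau=-\kappa_u(a)u$ for $u\in\Sigma$ and $a\in\fg$. Regard $\mathcal B$ as a left $\fg$-module, and form the split null extension $\fg\ltimes\mathcal B$. Filter it by length in the generators $\Sigma\cup\{1\}$. By these relations and \eqref{eq:Premet}, the associated graded algebra is generated by sandwiches. So $\fg$ and $\mathcal B$ are finite dimensional by \cite{ZK}.

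The span of $H_\Sigma$ is a finitely generated algebra. The elements that kill both $\fg$ and $N/\fg$ form an ideal of finite codimension and square zero. So the span is finite dimensional.
\end{proof}

\subsection{Simple sections}

\begin{lemma}\label{lem:section}
Let $\Sigma\subseteq\Omega$ be finite with $[\Sigma,\Sigma]\ne0$. There are a finite set $\Sigma'\supseteq\Sigma$ and $H_{\Sigma'}$-submodules $\fm\subset\fn$ of $\fg_{\Sigma'}$ with the following properties: $\Sigma\subseteq\fn$, the span of $\Sigma$ embeds in $\fs_\Sigma=\fn/\fm$, and $\fs_\Sigma$ is a split simple Lie algebra on which $H_{\Sigma'}$ induces an adjoint simple group.
\end{lemma}

\begin{proof}
Let $W$ be the span of $\Sigma\cup[\Sigma,\Sigma]$. By the density theorem for $M(N)$, we can choose $\Sigma'$ so that every endomorphism of $W$ is the restriction of an element of the span of $H=H_{\Sigma'}$. Let $\fn$ be the $H$-module generated by $W$, and let $\fm$ be a maximal submodule. Both are ideals of $\fg_{\Sigma'}$, and $W\cap\fm=0$. So $\fs=\fn/\fm$ is a nonabelian Lie algebra on which $H$ acts irreducibly.

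The image $\bar H$ of $H$ is therefore reductive. Its centre acts on $\fs$ by a character, which must be trivial, so $\bar H$ is adjoint. The map $\ad$ embeds $\fs$ in $\Lie(\bar H)$ as a faithful irreducible submodule. Hence $\bar H$ is simple, and $\fs$ is the submodule generated by the short root spaces (by all root spaces in the simply laced case).

By \cite{Ho}, this submodule, being nonabelian, is a split simple Lie algebra. It has the same type as $\bar H$ with three exceptions. For $p=2$, the types $\mathrm C_r$ and $\mathrm F_4$ give $\mathrm D_r$ and $\mathrm D_4$. For $p=3$, the type $\mathrm G_2$ gives $\mathrm A_2$.
\end{proof}

\begin{proposition}\label{prop:finitary}
If $N$ is finite dimensional, it is a split simple Lie algebra. Otherwise there are an algebraically closed field $\bF\supseteq\bK$ and a $*$-simple $\bF$-algebra $R$ such that
\[N_\bF=[K,K]=T([R,R]),\qquad\text{where } K=T(R).\]
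Moreover $N_\bF$ generates $R$, and $\dim aRb<\infty$ for all $a,b\in R$.
\end{proposition}

\begin{proof}
The first statement follows by taking $\Sigma$ to span $N$. Suppose that $\dim N=\infty$. For large $\Sigma$, the group in Lemma \ref{lem:section} is classical. So $\fs_\Sigma$ is $[K_\Sigma,K_\Sigma]$ modulo scalars, where $K_\Sigma=T(R_\Sigma)$ and there are two possibilities for $R_\Sigma$. Either it is $\End(W_\Sigma)\times\End(W_\Sigma)^{\mathrm{op}}$ with the exchange involution, and then we identify $K_\Sigma$ with $\mathfrak{gl}(W_\Sigma)$. Or it is $\End(W_\Sigma)$ with the involution of a nondegenerate symmetric or alternating form, which is alternating if $p=2$. In both cases $H_{\Sigma'}$ acts through $\mathrm{PGL}(W_\Sigma)$.

Choose an ultrafilter on the set of all $\Sigma$ that contains all final segments. Let $\bF$ and $R^\infty$ be the ultraproducts of $\bK$ and of the $R_\Sigma$.

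\emph{Step 1: finite rank.} Let $u\in\Omega$. For large $\Sigma$, the form $\kappa_u$ induces a nonzero form on $\fs_\Sigma$. So $\kappa_u([a,b])\ne0$ for two root vectors $a,b$. These have rank at most $2$ on $W_\Sigma$. By \eqref{eq:Premet}, the image of $u$ is therefore a scalar plus an operator of bounded rank.

So each element of $N$ has a unique representative of finite rank in the ultraproduct. This gives a Lie homomorphism $N\to R^\infty$, whose image is skew because $N$ is perfect. As $N$ is central simple, we obtain an embedding $N_\bF\subseteq T(R^\infty)$.

\emph{Step 2: a new grading.} By Lemma \ref{lem:section}, we can fix $\Sigma_1$ so that $H_1=H_{\Sigma_1}$ has a maximal torus $\mathbf T$ of dimension at least $3$. For almost all $\Sigma$, write $W_\Sigma=W'\oplus W''$, orthogonally if there is a form. We choose this so that $\dim W''$ is bounded, and the elements of $\Sigma_1$ kill $W'$ and have image in $W''$.

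By \eqref{eq:Premet}, $H_1$ fixes the root vectors of the classical Lie algebra of $W'$. So it acts on $W'$ by scalars, and its projective action on $W_\Sigma$ lifts to a linear action that is trivial on $W'$. This action has determinant $1$, since $H_1$ is generated by unipotent groups. The nonzero weights of $\mathbf T$ on $W_\Sigma$ have bounded multiplicities. They are also weights of $\fs_\Sigma$, so they lie among the finitely many weights of $N$. Hence the weights do not depend on $\Sigma$, for almost all $\Sigma$.

The convex hull of the weights has dimension $\dim\mathbf T$, and $0$ is an interior point. Choose a cocharacter of $\mathbf T$ that attains its maximum on a facet. It grades $N$, $W_\Sigma$ and $R_\Sigma$ compatibly. The highest component of $W_\Sigma$ has dimension at least $3$, and the highest and lowest components have bounded dimension.

Let $m$ be the highest degree in $R_\Sigma$. Then $(K_\Sigma)_{\pm m}=(\fs_\Sigma)_{\pm m}$ are spaces of rectangular, symmetric or alternating matrices, of bounded size and with one side at least $3$. So their alternating products span $(R_\Sigma)_{\pm m}$. As $\fs_\Sigma$ is a graded subquotient of $N$, we have $\dim(\fs_\Sigma)_{\pm m}\le\dim N_{\pm m}$. Therefore $(N_\bF)_{\pm m}=T(R^\infty_{\pm m})$.

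\emph{Step 3: conclusion.} Let $R$ be the subalgebra of $R^\infty$ generated by $S=N_\bF$. Apply Lemma \ref{lem:column} to the new grading, with $E^\pm=S_{\pm m}$ and $\cC=\cA$. This is possible because $\cA_{\pm m}=R_{\pm m}$, and we get $D=R_m$. By the Poincar\'e--Birkhoff--Witt theorem, $\cG=R^1R_mR^1$.

This ideal meets the simple algebra $S$, so it contains $S$ and equals $R$. Hence $T([R,R])\subseteq S$. Similarly the ideal $S\cap T(R)$ of $S$ is all of $S$. So $S=[S,S]\subseteq[K,K]\subseteq T([R,R])\subseteq S$. Finally, factor out a $*$-ideal of $R$ that is maximal among those meeting $S$ trivially.
\end{proof}

\section{The structure theorems}\label{sec:main}

\subsection{Lie algebras}

\begin{theorem}\label{thm:prime}
Let $L=L_{-n}\oplus\dots\oplus L_n$ be a nonzero strongly prime integrable Lie algebra over a field of any characteristic, and suppose that $L$ is generated by $L_-+L_+$. Then $CL$ has a nonzero graded ideal $N$, so that $N\subseteq CL\subseteq\Der_C(N)$, for which one of the following holds.
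\begin{itemize}
\item[(i)] $N$ is finite dimensional over $C$, and is a form of a split simple Lie algebra.
\item[(ii)] $N$ is of associative type.
\end{itemize}
In \textup{(ii)}, the algebra $R$ can be chosen either with $R_i=0$ for $|i|>n$, or to be a form of an algebra as in Proposition \ref{prop:finitary}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:closure}, we can assume that $L=CL$ and $\bK=C$. If $\bar L$ is regular, then so is $L$. If moreover no local algebra of $V$ is PI, we are done by Proposition \ref{prop:nonPI}.

Otherwise $\bar L$ has an extremal element, by Lemma \ref{lem:irregular} or Lemma \ref{lem:PI}. (Multilinear identities survive extension of scalars.) By Lemma \ref{lem:N}, $\bar L$ then has a simple ideal. It contains a nonzero graded ideal $N$ of $L$, and so it equals $N\otimes\bar C$. If $N$ is finite dimensional, (i) holds by Proposition \ref{prop:finitary}.

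Suppose that $\dim N=\infty$, and let $\bF$ and $R$ be as in that proposition. We must descend $R$ to $\bK$ and give it the original grading. For $a_j\in N_\bF$, the operator $A_1\cdots A_k$ differs from $b\mapsto T(a_1\cdots a_kb)$ by a map of finite rank.

If $0\ne r\in R$, the map $b\mapsto T(rb)$ has infinite rank on $N_\bF$. To see this, use Litoff's theorem to choose an idempotent $\varepsilon=\varepsilon^*$ with $r\in\varepsilon R\varepsilon$. For $c\in\varepsilon R(1-\varepsilon)\subseteq[R,R]$, the map sends $T(c)$ to $T(rc)$. Also $T$ is injective on the infinite dimensional space $rR(1-\varepsilon)$.

It follows that $R$ is the quotient of $M(N_\bF)$ by its ideal of operators of finite rank. Let $R'$ be the corresponding quotient of $M(N)$. Then $R'\otimes\bF=R$, and $R'$ inherits a finite grading from the given grading of $N$. It is generated by $N$, so it is stable under the involution. Hence $R'$ is $*$-simple and $N=[T(R'),T(R')]$. Finally, homogeneous elements of nonzero degree are nilpotent, so they have trace zero and lie in $[R,R]$. Thus $T(R'_i)\subseteq N$ for $i\ne0$.
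\end{proof}

\begin{theorem}\label{thm:simple}
Let $L\ne L_0$ be a simple Lie algebra with a finite integrable grading, over a field of any characteristic. Then, as an algebra over its centroid, $L$ is either a form of a finite dimensional split simple Lie algebra, or it is graded isomorphic to
\[[K,K]/([K,K]\cap Z(R)),\qquad K=\{r-r^*:r\in R\},\]
where $R$ is a $*$-simple associative algebra with involution and a finite grading.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:simple}, Theorem \ref{thm:prime} applies, with $N=L=CL$. In both associative cases of its proof, $R$ can be taken $*$-simple with $\fu=[K,K]$.
\end{proof}

\begin{remark}
The case $R=B\times B^{\mathrm{op}}$ gives the algebras $[B,B]$ modulo the centre, with $B$ simple. If $p\ne2$, the algebras $[K,K]/([K,K]\cap Z(R))$ are all integrable, since conjugation by $(1+\frac12tx)(1-\frac12tx)^{-1}$ is an exponential of $x$.
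\end{remark}

\subsection{Kantor pairs}
In any characteristic, we use the term Kantor pair for a trilinear pair $P$ that is enveloped by a $5$-graded Lie algebra. Ideals and simplicity are defined as in \cite{AFS}. We write $\Kan(P)$ for the algebra that envelops $P$ tightly: it is generated by $P$, and has no nonzero central element of even degree. Each nonzero graded ideal of $\Kan(P)$ meets $P$.

Call $P$ \emph{integrable} if some integrable $5$-graded Lie algebra envelops it. This is automatic if $p\ne2,3,5$. It also holds in every characteristic for the pair underlying an operator Kantor pair, because the two groups of the operator pair act on its Lie algebra by exponentials \cite{BDS}.

When $p\neq 2,3,5$, call $P\ne 0$ \emph{strongly prime} if $\{x,P^{-\sg},x\}\ne0$ for all $0\ne x\in P^\sg$, and any two nonzero ideals have nonzero intersection.

We also recall the pairs $\FSk(g)\brv$ of \cite{AFS}, in a form that makes sense in all characteristics. Let $W=W_{-3/2}\oplus W_{-1/2}\oplus W_{1/2}\oplus W_{3/2}$, with $\dim W_{\pm3/2}=1$. Suppose that $W$ has a nondegenerate symmetric form that pairs $W_i$ with $W_{-i}$. Then $\bigwedge^2W$ is a $5$-graded Lie algebra of skew transformations of finite rank, and $\FSk(g)\brv$ is the pair that it envelops.

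\begin{theorem}\label{thm:Kantor}
Let $P$ be a Kantor pair of arbitrary dimension. Suppose that either
\begin{itemize}
\item[(a)] $P$ is simple and integrable, and $p$ is arbitrary; or
\item[(b)] $P$ is strongly prime and $p\ne2,3,5$.
\end{itemize}
Let $C$ be the extended centroid of $\Kan(P)$, and let $CP$ be the pair enveloped by $C\Kan(P)$. Then $CP$ has a nonzero ideal $P'$ for which one of the following holds over $C$.
\begin{itemize}
\item[(i)] $P'=CP$, and this pair is a finite dimensional form of a split Kantor pair.
\item[(ii)] $P'\simeq(T(R_{-1}),T(R_1))$ with products $[[x,y],z]$, where $R$ is a $*$-prime $5$-graded associative algebra with involution.
\item[(iii)] $P'$ is a form of a pair $\FSk(g)\brv$.
\end{itemize}
In case \textup{(a)} we have $P'=CP=P$, and $R$ can be taken $*$-simple.
\end{theorem}

\begin{proof}
Put $L=\Kan(P)$. In case (a), let $L'$ be the subalgebra generated by $P$ in an integrable enveloping algebra. It is an ideal, and it is perfect because $P$ is spanned by its products. So it is stable under all exponentials, and hence $L=L'/Z(L')$ is integrable. This algebra has no proper nonzero graded ideal, so it is simple by Lemma \ref{lem:closure}. Thus Theorem \ref{thm:simple} applies.

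In case (b), $L$ is nondegenerate by \cite{GGN}. Two commuting nonzero graded ideals would then meet $P$ in nonzero ideals with zero intersection. So $L$ is prime by Lemma \ref{lem:closure}, and it is strongly prime by Proposition \ref{prop:usual}.

Take $N$ as in Theorem \ref{thm:prime}, and put $P'=(N_{-1},N_1)$. Suppose that $N$ is a form of a split simple algebra. In case (a) we have $N=CL$. The same holds in case (b), because for $p>3$ the derivations of $N$ of nonzero degree are inner. This gives (i). If $N$ is of associative type and $R$ is $5$-graded, we have (ii).

In the remaining case we extend scalars, so that $R$ is as in Proposition \ref{prop:finitary}. Its highest degree $m$ is greater than $2$, and $T(R_m)=0$. So $R$ is simple. By the structure theorem for simple rings with involution and minimal one-sided ideals, $R=W\otimes W$ for a space $W$ with a nondegenerate form. The grading comes from a grading of $W$ by $\frac m2+\bZ$ in which $W_i$ is paired with $W_{-i}$.

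Since $T(R_m)=0$, the form is symmetric, $K=\bigwedge^2W$, and $\dim W_{m/2}=1$. If $j\ge0$ is the next degree that occurs in $W$, then $\frac m2+j\le2$. So $(\frac m2,j)$ is $(2,0)$ or $(\frac32,\frac12)$. The first possibility gives $P'=0$, and the second gives (iii).
\end{proof}

\end{document}
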